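\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbr}{\mathbb R}
\newcommand{\frM}{\mathfrak M}
\newcommand{\Ma}{\mathfrak M_{n,m}}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Fuglede formula on matrix spaces]{The Fuglede formula on matrix spaces: sharp $L^p$--$L^q$ estimates and pointwise inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all pairs $(p,q)$ for which the Riesz potential on the space of real $n\times m$ matrices, and hence the composition of the matrix $k$-plane transform with its dual, is bounded from $L^p$ to $L^q$. The Fuglede formula and its fractional version of order $\al$ are established on a weighted $L^1$ space which contains $L^p$ exactly when $1\le p<(n+m-1)/(\al+m-1)$. This proves a conjecture of Ournycheva and Rubin. Functions in this space are recovered from their Radon transforms at every Lebesgue point.
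\end{abstract}

\maketitle

\section{Introduction}

Fuglede's identity \cite{Fu}
\begin{equation}\label{fu}
c\,(\hat f)^\vee=I^kf
\end{equation}
says that averaging the integrals of $f$ over the $k$-planes through a point of $\bbr^n$ produces the Riesz potential of order $k$. It is useful because the right-hand side obeys the Hardy--Littlewood--Sobolev theorem and can be inverted pointwise. Ournycheva and Rubin \cite[Theorem 5.4]{OR1} extended (\ref{fu}) to the space $\Ma$ of real $n\times m$ matrices, for $f\in L^p$ with $1\le p<p_k$. Here and below
\[
p_\al=\frac{n+m-1}{\al+m-1}.
\]
They gave no $L^q$ estimate, and for such $f$ they inverted (\ref{fu}) in the sense of distributions, leaving pointwise inversion open. They also conjectured that the matrix Riesz potential $I^\al$ converges on $L^p$ exactly when $p<p_\al$, and confirmed this for integer $\al$.

The purpose of this paper is to settle these questions. We prove that
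\[
\|I^\al f\|_q\le C\|f\|_p
\]
holds on $\Ma$ if and only if
\begin{equation}\label{range}
\frac1q=\frac1p-\frac\al n,\qquad
\frac{\al+m-1}{n+m-1}<\frac1p<\frac\al n+\frac{n-\al}{n+m-1}.
\end{equation}
This covers all $1\le m\le n$ and all orders $0<\al<n$ for which $I^\al$ is a convolution with a measure. For $m=1$ it is the classical theorem. Our main result, Theorem \ref{main}, extends (\ref{fu}) and its fractional version to a weighted $L^1$ space, determines all $L^p$--$L^q$ bounds for them, and gives a Lorentz space bound at $p=p_\al$ when $\al>1$. The conjecture is proved in Theorem \ref{exist}, and the pointwise inversion formula in Theorem \ref{inv}.

After \cite{OR1}, Rubin \cite{Ru1} showed that $I^\al f$ exists for $p<n/(\al+m-1)$. The gap between this exponent and $p_\al$ is posed as an open problem in \cite{OR2}. The fractional Fuglede formula goes back to \cite{OR2}, \cite{OR3}, and the weight that we use appears in \cite{OR2} in the existence theorem for $\hat f$. Inversion formulas are known for $f\in L^p$ with derivatives taken in the sense of distributions \cite{OR2}, \cite{OR4}, and for $f\in L^2\cap L^p$ with convergence in $L^2$ \cite{OOR}. To our knowledge, the range (\ref{range}) for $m\ge2$ has not been determined before. The single pair with $q=p'$ is accessible by analytic interpolation. For $n=m=2$ and $\al=1$, the exponents (\ref{range}) are those of the non-elliptic Sobolev inequalities in \cite{JKL}.

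The proof of (\ref{range}) separates the first column of the matrix. The other columns then contribute a potential with parameters $(n-1,m-1,\al-1)$, applied to X-ray transforms. What remains is a fractional integral on $\bbr^n$ with a rough kernel. Both steps rest on the X-ray inequality of Drury and Christ.

\section{Preliminaries}

Throughout, $1\le m\le n$. For $x\in\Ma$, with transpose $x'$, we put
\[
\|x\|=(\tr x'x)^{1/2},\qquad |x|_m=\det(x'x)^{1/2},\qquad \br x=\det(I_m+x'x)^{1/2}.
\]
The cone of positive definite $m\times m$ matrices is $\cP_m$, with invariant measure $d_*t=(\det t)^{-(m+1)/2}dt$. For $t\in\cP_m$ we write $|t|=\det t$. The Siegel gamma function satisfies
\begin{equation}\label{gamma}
\int_{\cP_m}e^{-\tr(ts)}|t|^{\lambda/2}d_*t=\Gamma_m(\lambda/2)\,|s|^{-\lambda/2},\qquad \lambda>m-1,\quad s\in\cP_m.
\end{equation}
In polar coordinates $x=vt^{1/2}$, $v'v=I_m$, one has $dx=2^{-m}|t|^{n/2}d_*t\,dv$; see \cite{Mu}.

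Spheres, orthogonal groups and the Grassmannians $G_{n,k}$ carry invariant probability measures. If $\eta$ is a subspace of $\bbr^n$, then $\eta^m$ is the space of matrices whose $m$ columns lie in $\eta$. The letter $C$ denotes positive constants which depend only on dimensions and exponents. Functions are Borel. In proofs of inequalities with positive kernels we assume, by monotone convergence, that they are nonnegative, bounded and compactly supported.

Let
\[
\A_{n,m}=\{1,\dots,m-1\}\cup(m-1,n).
\]
We define measures $\mu_\al=\mu_\al^{n,m}$ on $\Ma$ by
\begin{gather*}
d\mu_\al(y)=|y|_m^{\al-n}dy\qquad(\al>m-1),\\
\int\phi\,d\mu_\al=\int_{G_{n,\al}}d\eta\int_{\eta^m}\phi(y)\,dy\qquad(\al=0,1,\dots,m-1).
\end{gather*}
Thus $\mu_0$ is the unit mass at $0$ and $\mu_n$ is Lebesgue measure. Each $\nu=\mu_\al$ satisfies $\int e^{-\|y\|^2}d\nu<\infty$ and
\begin{equation}\label{hom}
\int\phi(\gamma yb)\,d\nu(y)=|\det b|^{-\al}\int\phi\,d\nu,\qquad \gamma\in O(n),\ b\in GL(m,\bbr).
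\end{equation}

\begin{lemma}\label{uniq}
Let $\al\in\A_{n,m}$. Every positive measure $\nu$ with these two properties is a multiple of $\mu_\al$.
\end{lemma}

\begin{proof}
By (\ref{hom}), the image of $\nu$ under $y\to y'y$ has Laplace transform $\mathrm{const}\cdot|s|^{-\al/2}$, $s\in\cP_m$. This determines the image. The fibres of $y\to y'y$ are $O(n)$-orbits, so the image determines $\nu$.
\end{proof}

\begin{lemma}\label{wt}
{\rm (i)} $|x+y|_m\le\br{x+y}\le(2+2\|x\|^2)^{m/2}\br y$.

{\rm (ii)} If $\al\in\A_{n,m}\cup\{n\}$, then $\mu_\al\{y:\br y\le R\}$ is comparable to $R^{\al+m-1}$ for large $R$. Hence, for a bounded decreasing function $\Phi\ge0$,
\[
\int\Phi(\br y)\,d\mu_\al(y)<\infty\iff\int_1^\infty\Phi(R)R^{\al+m-2}dR<\infty.
\]
\end{lemma}

\begin{proof}
Part (i) follows from $(x+y)'(x+y)\le2\|x\|^2I_m+2y'y$.

Let $\al>m-1$. Under $\mu_\al$, the singular values $s_1>\dots>s_m$ of $y$ have the density (see \cite[Theorem 3.2.17]{Mu})
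\[
C\prod_is_i^{\al-m}\prod_{i<j}(s_i^2-s_j^2)\le C\prod_is_i^{\al+m-2i}.
\]
Integration over $s_1\le R\prod_{i\ge2}(1+s_i^2)^{-1/2}$ gives the upper bound
\[
CR^{\al+m-1}\prod_{i=2}^m\int_0^\infty s^{\al+m-2i}(1+s^2)^{-(\al+m-1)/2}ds,
\]
and these integrals converge. For the lower bound take $1<s_2,\dots,s_m<2$ and $3<s_1<R/C$. If $\al=k\le m-1$, the measure in question is the volume of $\{z\in\frM_{m,k}:\br z\le R\}$. The case already treated, with $(\al,n,m)$ replaced by $(m,m,k)$, then applies.
\end{proof}

We shall use three classical results.

(A) {\it The Hardy--Littlewood--Sobolev theorem} \cite[Chapter V]{St}. Convolution with $|x|^{\al-n}$ is bounded from $L^p(\bbr^n)$ to $L^q(\bbr^n)$ if $1<p<q<\infty$ and $1/q=1/p-\al/n$.

(B) {\it The Marcinkiewicz theorem} \cite[Chapter V, \S3]{SW}. Let a kernel $K\ge0$ satisfy $\int_E\int_FK\le C|E|^{1-u}|F|^{1-v}$ for all sets $E,F$ and for two distinct pairs $(u,v)$ of positive numbers with the same sum $u+v<1$. Then
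\[
\iint K(x,y)f(x)g(y)\,dx\,dy\le C\|f\|_{1/(1-u)}\|g\|_{1/(1-v)}
\]
for every pair $(u,v)$ strictly between them.

(C) {\it The Drury--Christ inequality} \cite{D1}, \cite{Ch}. For $n\ge2$ and $\phi\ge0$ on $\bbr^n$,
\begin{equation}\label{DC}
\int_{S^{n-1}}d\theta\int_{\theta^\perp}\Big(\int_\bbr\phi(t+s\theta)\,ds\Big)^{n+1}dt\le C\Big(\int_{\bbr^n}\phi^{(n+1)/2}\Big)^2.
\end{equation}

\section{Riesz potentials}

Put $\W_{n,m}=\A_{n,m}\setminus\{n-m+1,n-m+2,\dots\}$. For $\al\in\W_{n,m}$, the Riesz potential of \cite[Definition 3.3]{OR1} is $I^\al f=\mathrm{const}\cdot\mu_\al*f$. The constant is nonzero and is fixed by
\begin{equation}\label{norm}
(I^\al e^{-\|\cdot\|^2})(0)=2^{-\al m}\,\frac{\Gamma_m((n-\al)/2)}{\Gamma_m(n/2)}.
\end{equation}
We set $I^0f=f$. Working with $\mu_\al$ allows us to include the values of $\al$ at which (\ref{norm}) has a pole.

The following identity is classical for $m=1$. For integer $\al$ it is close to the weighted formulas for $\hat f$ in \cite{OR2}.

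\begin{lemma}\label{ident}
If $\al\in\A_{n,m}$, then
\[
\int\br{x-y}^{-n-\al}d\mu_\al(y)=C\br x^{\al-n},\qquad x\in\Ma.
\]
\end{lemma}

\begin{proof}
Denote the integral by $J$, and let $r=x'x$, $A=I_m+r$. We apply (\ref{gamma}) with $\lambda=n+\al$ and substitute $z=yt^{1/2}$, using (\ref{hom}):
\begin{align*}
J&=C\int_{\cP_m}|t|^{(n+\al)/2}d_*t\int\exp\big(-\tr t-\|(x-y)t^{1/2}\|^2\big)\,d\mu_\al(y)\\
&=C\int_{\cP_m}e^{-\tr(tA)}\,\Psi(xt^{1/2})\,|t|^{n/2}d_*t,
\end{align*}
where
\[
\Psi(\xi)=\int\exp\big(2\tr(\xi'z)-\|z\|^2\big)\,d\mu_\al(z).
\]
By (\ref{hom}), $\Psi(\xi)$ depends only on the eigenvalues of $\xi'\xi$. The matrices $t^{1/2}rt^{1/2}$ and $r^{1/2}tr^{1/2}$ have the same eigenvalues. Hence $\Psi(xt^{1/2})=\Psi(br^{1/2})$ whenever $b\in\Ma$ and $b'b=t$. Polar coordinates now give
\[
J=C\int e^{-\|z\|^2}d\mu_\al(z)\int_{\Ma}\exp\big(-\tr(bAb')+2\tr(b'zr^{1/2})\big)\,db.
\]
The inner integral equals $C|A|^{-n/2}\exp\tr\big(z(I_m-A^{-1})z'\big)$. Therefore
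\[
J=C|A|^{-n/2}\int e^{-\|zA^{-1/2}\|^2}d\mu_\al(z)=C|A|^{(\al-n)/2}.\qedhere
\]
\end{proof}

Let $\cL_\al$ be the space of functions with $\int|f(x)|\br x^{\al-n}dx<\infty$.

\begin{theorem}\label{exist}
Let $\al\in\A_{n,m}$.

{\rm (i)} For every $f$,
\begin{equation}\label{weq}
\int(\mu_\al*|f|)(x)\,\br x^{-n-\al}dx=C\int|f(x)|\,\br x^{\al-n}dx.
\end{equation}
Thus $\mu_\al*f$ converges absolutely a.e.\ if $f\in\cL_\al$. If $\al>m-1$ and $f\notin\cL_\al$, then $\mu_\al*|f|\equiv\infty$.

{\rm (ii)} The space $\cL_\al$ contains $L^p$ for $1\le p<p_\al$, and also the Lorentz space $L^{p_\al,1}$. There is a function $f_0\ge0$ which belongs to every $L^p$ with $p\ge p_\al$ and satisfies $\mu_\al*f_0\equiv\infty$.

{\rm (iii)} The function $\mu_\al*\br\cdot^{-\lambda}$ is finite everywhere if $\lambda>\al+m-1$, and infinite everywhere otherwise.
\end{theorem}

\begin{proof}
Since $\mu_\al$ is even, (\ref{weq}) follows from Lemma \ref{ident} and Tonelli's theorem. The last assertion of (i) holds because, by Lemma \ref{wt}(i), $|x-y|_m^{\al-n}\ge C_x\br y^{\al-n}$.

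Lemma \ref{wt}(ii), applied to Lebesgue measure, shows that $\br x^{\al-n}$ lies in $L^\infty\cap L^{p_\al',\infty}$, where $p_\al'=(n+m-1)/(n-\al)$. This gives the inclusions in (ii). Next take, essentially as in \cite{OR1},
\[
f_0(x)=\br x^{-\al-m+1}/\log(1+\br x).
\]
By Lemma \ref{wt}(ii), $f_0\in L^{p_\al}\cap L^\infty$ and $\int f_0\,d\mu_\al=\infty$. By Lemma \ref{wt}(i), $f_0(x-y)\ge C_xf_0(y)$, so $\mu_\al*f_0\equiv\infty$. Part (iii) follows from Lemma \ref{wt} in the same way.
\end{proof}

\begin{remark}
Absolute convergence of $I^\al f$ depends only on $\operatorname{Re}\al$. Hence Theorem \ref{exist} proves both parts of Conjecture 3.4 of \cite{OR1} for $\operatorname{Re}\al<n$, that is, whenever the conjectured interval for $p$ is not empty.
\end{remark}

\section{Radon transforms}

\subsection{Definitions}
For $\eta\in G_{n,k}$ and $t\in(\eta^\perp)^m$, the matrix $k$-plane transform and its dual are
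\[
\hat f(\eta,t)=\int_{\eta^m}f(t+y)\,dy,\qquad
\check\varphi(x)=\int_{G_{n,k}}\varphi(\eta,P_{\eta^\perp}x)\,d\eta,
\]
where $P_{\eta^\perp}$ is the orthogonal projection. These are the transforms of \cite{OR1}. For $k=1$ and a function $F$ on $\frM_{n,l}$ we write
\[
(X_\theta F)(t)=\int_{\bbr^l}F(t+\theta\xi')\,d\xi,\qquad\theta\in S^{n-1},\quad t\in(\theta^\perp)^l.
\]
In the rest of this section $n\ge2$. We call a function $a\ge0$ on $\bbr^n\times S^{n-1}$ {\it normalized} if $\int a(x,\theta)\,d\theta\le1$ for every $x$.

\subsection{The matrix X-ray transform}
The case $\rho=1/(n+l)$ of the next lemma is a form of Drury's inequality for Radon transforms on Grassmannians; see \cite{D2} and the account in \cite{Ru2}. We derive the lemma from (\ref{DC}).

\begin{lemma}\label{xray}
Let $l\ge1$, $0<\rho\le1/(n+l)$, $1/p=1-(n-1)\rho$ and $1/r=1-n\rho$. Then, for $F$ on $\frM_{n,l}$,
\[
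\Big(\int_{S^{n-1}}\|X_\theta F\|_r^{1/(l\rho)}d\theta\Big)^{l\rho}\le C\|F\|_p.
\]
\end{lemma}

\begin{proof}
We use induction on $l$. Let $\|F\|_p=1$ and $\sigma=(l-1)\rho$. Denote the first column by $x$ and put
\[
\phi(x)=\|F(x,\cdot)\|_p^p,\qquad h(x,\theta)=\|X_\theta F(x,\cdot)\|_r .
\]
For $l=1$ this means $\phi=F^p$ and $h=F$. We have $\int\phi=1$ and
\[
h(x,\theta)\le C\phi(x)^{1/p}a(x,\theta)^\sigma
\]
with $a$ normalized. This is the induction hypothesis if $l>1$, and we take $a=1$ if $l=1$. Minkowski's inequality gives $\|X_\theta F\|_r\le\|X_\theta[h(\cdot,\theta)]\|_r$.

Let $\lambda=1-(n+l)\rho\ge0$. Then
\[
\phi^{1/p}a^\sigma=\phi^\lambda\,(\phi a)^\sigma\big(\phi^{2/(n+1)}\big)^{(n+1)\rho},
\]
with $\lambda+\sigma+(n+1)\rho=1$ and $\lambda+\sigma+\rho=1/r$. We apply H\"older's inequality first along the lines with direction $\theta$, and then on $\theta^\perp$. This yields
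\[
\|X_\theta F\|_r\le C\Big(\int_{\bbr^n}\phi(x)a(x,\theta)\,dx\Big)^\sigma
\Big(\int_{\theta^\perp}\big(X_\theta\phi^{2/(n+1)}\big)^{n+1}dt\Big)^\rho.
\]
The integral over $S^{n-1}$ of the first bracket is at most $1$. That of the second is at most $C$, by (\ref{DC}). Since $\sigma+\rho=l\rho$, H\"older's inequality in $\theta$ completes the proof.
\end{proof}

\subsection{Fractional integrals with rough kernels}
For $x,y\in\bbr^n$ let $\theta=(y-x)/|y-x|$. Below, $E$ and $F$ are subsets of $\bbr^n$ of finite measure, and the constants do not depend on the normalized functions. Kernels with one rough factor were studied in \cite{MW}, and the use of (\ref{DC}) for operators of this type goes back to \cite{CDR}. We need a rough factor in each variable.

\begin{lemma}\label{one}
Let $a$ be normalized and $Z(x,y)=a(x,\theta)|x-y|^{-n}$. Then
\begin{align}
\int_E\int_FZ^\lambda\,dy\,dx&\le C|E|\,|F|^{1-\lambda},&&0<\lambda<1,\label{Z1}\\
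\int_E\int_FZ^{1-\e}dy\,dx&\le C|E|^{1-\e}|F|^{2\e},&&0<\e<1/(n+1).\label{Z2}
\end{align}
\end{lemma}

\begin{proof}
In polar coordinates about $x$ we find $|\{y:Z(x,y)>s\}|\le C/s$. Hence
\[
\int_FZ^\lambda dy\le\lambda\int_0^\infty s^{\lambda-1}\min(|F|,C/s)\,ds=C|F|^{1-\lambda},
\]
which gives (\ref{Z1}). The left-hand side of (\ref{Z2}) equals
\[
C\int_E\int_{S^{n-1}}a^{1-\e}J\,d\theta\,dx,\qquad J(x,\theta)=\int_0^\infty\one_F(x+s\theta)s^{n\e-1}ds.
\]
By H\"older's inequality it is at most $C|E|^{1-\e}(\iint J^{1/\e})^\e$. On each line we apply (A) in dimension one, with order $n\e$, $1/p=(n+1)\e$ and $1/q=\e$:
\[
\int_\bbr J(t+s\theta,\theta)^{1/\e}ds\le C\big((X_\theta\one_F)(t)\big)^{n+1}.
\]
By (\ref{DC}), $\iint J^{1/\e}\le C|F|^2$.
\end{proof}

\begin{lemma}\label{two}
Let $u,v,\sigma,\tau>0$, let $a$ and $b$ be normalized, and put
\[
K(x,y)=a(x,\theta)^\sigma\,b(y,\theta)^\tau\,|x-y|^{-n(u+v)}.
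\]

{\rm (i)} Suppose that $\sigma+\tau\le u+v<1$ and
\[
(n-1)\sigma<nv,\qquad(n-1)\tau<nu,\qquad\sigma+u<1,\qquad\tau+v<1.
\]
Then $\iint K(x,y)f(x)g(y)\,dx\,dy\le C\|f\|_{1/(1-u)}\|g\|_{1/(1-v)}$.

{\rm (ii)} If $\sigma+\tau<u+v$, $(n-1)\sigma=nv$ and $\sigma+u<1$, then
\begin{equation}\label{rw}
\int_E\int_FK\,dy\,dx\le C|E|^{1-u}|F|^{1-v}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Replacing $(u,v)$ by $(u+t,v-t)$ with $t$ small changes neither $K$ nor the hypotheses. By (B), it is enough to prove (\ref{rw}). In doing so we may increase $\sigma$ and $\tau$, because $a^s$ is normalized for $0<s\le1$. Let
\[
Z_1=a(x,\theta)|x-y|^{-n},\qquad Z_2=b(y,\theta)|x-y|^{-n}.
\]
Lemma \ref{one} applies to $Z_2$ with $E$ and $F$ interchanged. All integrals below are over $E\times F$.

If $\sigma\le v$ and $\tau\le u$, we increase them to $\sigma=v$ and $\tau=u$. Then $K=Z_1^vZ_2^u$. With $\lambda=u+v$, (\ref{Z1}) gives
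\[
\int K\le\Big(\int Z_1^\lambda\Big)^{v/\lambda}\Big(\int Z_2^\lambda\Big)^{u/\lambda}\le C|E|^{1-u}|F|^{1-v}.
\]

Otherwise we may assume, by symmetry, that $\delta=\sigma-v>0$. We increase $\tau$ to $u-\delta$, so that $K=Z_1^\sigma Z_2^\tau$, and set
\[
\e=\frac\delta{\sigma+\delta},\qquad\lambda=\frac\tau{1-\sigma-\delta}.
\]
The condition $(n-1)\sigma<nv$ means that $\e<1/(n+1)$. Since $\sigma+\delta+\tau=\sigma+u<1$, we also have $0<\lambda<1$. By H\"older's inequality and Lemma \ref{one},
\begin{align*}
\int K&\le\Big(\int Z_1^{1-\e}\Big)^{\sigma+\delta}\Big(\int Z_2^\lambda\Big)^{1-\sigma-\delta}\\
&\le C\,|E|^\sigma|F|^{2\delta}\cdot|F|^{1-\sigma-\delta}|E|^{1-\sigma-\delta-\tau}=C|E|^{1-u}|F|^{1-v}.
\end{align*}

(ii) Now $\delta=\sigma-v=\sigma/n$. Let $D_R$ be the part of $E\times F$ where $R\le|x-y|<2R$. Then
\[
\int_{D_R}b\le CR^n|F|,\qquad|D_R|\le C|F|\min(R^n,|E|).
\]
The function $J(x,\theta)=\int_R^{2R}\one_F(x+s\theta)\,ds$ satisfies
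\[
\int_\bbr J(t+s\theta,\theta)^{n+1}ds\le R\,\big((X_\theta\one_F)(t)\big)^{n+1}.
\]
Arguing as for (\ref{Z2}), we get
\[
\int_{D_R}a^{n/(n+1)}\le C\big(R^{n^2}|E|^n|F|^2\big)^{1/(n+1)}.
\]
Put $\kappa=u+v-\sigma-\tau$ and $\kappa_1=1-\sigma-\delta-\tau$. Then $\kappa>0$ and $\kappa_1-\kappa=1-\sigma-u>0$. H\"older's inequality with the weights $(n+1)\delta$, $\tau$, $\kappa_1$ gives
\[
\int_{D_R}K\le C|E|^\sigma|F|^{1-v}R^{-n\kappa}\min(R^n,|E|)^{\kappa_1}.
\]
The sum over $R=2^j$, $j\in\mathbb Z$, is at most $C|E|^{\sigma+\kappa_1-\kappa}|F|^{1-v}$. This is (\ref{rw}).
\end{proof}

\section{Norm estimates and the Fuglede formula}

Consider the symmetric form
\[
\Lambda_\al^{n,m}(f,g)=\iint f(x)\,g(x+y)\,d\mu_\al^{n,m}(y)\,dx.
\]
The following recursion lowers $n$, $m$ and $\al$ simultaneously.

\begin{lemma}\label{rec}
Let $m\ge2$, $\al\in\A_{n,m}$ and $f,g\ge0$. Then
\[
\Lambda_\al^{n,m}(f,g)=C\int_{\bbr^n}\int_{\bbr^n}
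\frac{\Lambda_{\al-1}^{n-1,m-1}\big(X_\theta f(x,\cdot),X_\theta g(z,\cdot)\big)}{|x-z|^{n-\al}}\,dx\,dz.
\]
Here $x$ and $z$ are the first columns, $\theta=(z-x)/|z-x|$, and $(\theta^\perp)^{m-1}$ is identified with $\frM_{n-1,m-1}$ by any isometry $\theta^\perp\to\bbr^{n-1}$.
\end{lemma}

\begin{proof}
Write $y=[y_1,\,Y+\theta\xi']$, where $\theta=y_1/|y_1|$, $Y\in(\theta^\perp)^{m-1}$ and $\xi\in\bbr^{m-1}$. We claim that
\begin{equation}\label{split}
d\mu_\al^{n,m}(y)=C|y_1|^{\al-n}\,d\xi\;d\mu_{\al-1}^{n-1,m-1}(Y)\,dy_1.
\end{equation}
For $\al>m-1$ this follows from $|y|_m=|y_1|\,|Y|_{m-1}$. For $\al=k\le m-1$, polar coordinates in $\eta$ and the uniqueness of the invariant measure on pairs $\theta\in\eta$ give
\[
\int_{G_{n,k}}d\eta\int_\eta\psi(y_1,\eta)\,dy_1=C\int_{\bbr^n}|y_1|^{k-n}dy_1\int\psi(y_1,\bbr\theta\oplus\zeta)\,d\zeta,
\]
where $\zeta$ runs over the $(k-1)$-dimensional subspaces of $\theta^\perp$. Taking for $\psi$ the integral over the other columns, we again obtain (\ref{split}).

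Insert (\ref{split}) into the form. For fixed $y_1$, write the argument of $f$ as $[x,\,T+\theta s']$ with $T\in(\theta^\perp)^{m-1}$, and put $z=x+y_1$. Integration in $\xi$ and $s$ produces the two X-ray transforms, evaluated at $T+Y$ and $T$.
\end{proof}

\begin{theorem}\label{HLS}
Let $1\le m\le n$, $\al\in\A_{n,m}$ and $1\le p,q\le\infty$. The inequality $\|\mu_\al*f\|_q\le C\|f\|_p$ holds for all $f\in L^p(\Ma)$ if and only if {\rm(\ref{range})} is satisfied.
\end{theorem}

\begin{proof}
{\it Necessity.} Dilations give $1/q=1/p-\al/n$. Theorem \ref{exist}(ii) gives $p<p_\al$ and, since the form is symmetric, also $q'<p_\al$. These three conditions are (\ref{range}).

{\it Sufficiency.} Put $u=1-1/p$, $v=1/q$ and $l=m-1$. Then (\ref{range}) reads
\begin{equation}\label{uv}
u+v=1-\al/n,\qquad lu<nv,\qquad lv<nu,
\end{equation}
and we must show that
\[
\Lambda_\al^{n,m}(f,g)\le C\|f\|_{1/(1-u)}\|g\|_{1/(1-v)}.
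\]
We use induction on $m$. The case $m=1$ is (A). Let $m\ge2$, so that $\al\ge1$. From (\ref{uv}) we have $u,v<(n-\al)/(n+l)$. Moreover, $(l-1)/(n-1)<l/n$. Hence
\begin{equation}\label{inner}
0<u,v\le\frac{n-1}{n+l},\qquad(l-1)u<(n-1)v,\qquad(l-1)v<(n-1)u.
\end{equation}

Let $u_1=nu/(n-1)$ and $v_1=nv/(n-1)$. By (\ref{inner}), these numbers satisfy (\ref{uv}) for the triple $(n-1,m-1,\al-1)$. Therefore
\[
\Lambda_{\al-1}^{n-1,m-1}(F,G)\le C\|F\|_{1/(1-u_1)}\|G\|_{1/(1-v_1)}.
\]
This is the induction hypothesis if $\al>1$, and H\"older's inequality if $\al=1$. Next put
\[
f_1(x)=\|f(x,\cdot)\|_{1/(1-u)},\quad g_1(z)=\|g(z,\cdot)\|_{1/(1-v)},\quad
\sigma=\frac{lu}{n-1},\quad\tau=\frac{lv}{n-1}.
\]
Lemma \ref{xray}, with $\rho=u/(n-1)$ and with $\rho=v/(n-1)$, provides normalized functions $a$ and $b$ such that
\begin{align*}
\|X_\theta f(x,\cdot)\|_{1/(1-u_1)}&\le Cf_1(x)\,a(x,\theta)^\sigma,\\
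\|X_\theta g(z,\cdot)\|_{1/(1-v_1)}&\le Cg_1(z)\,b(z,\theta)^\tau.
\end{align*}
By Lemma \ref{rec},
\begin{equation}\label{key}
\Lambda_\al^{n,m}(f,g)\le C\iint f_1(x)g_1(z)\,\frac{a(x,\theta)^\sigma b(z,\theta)^\tau}{|x-z|^{n(u+v)}}\,dx\,dz.
\end{equation}
Note that (\ref{key}) uses only (\ref{inner}) and the equality $u+v=1-\al/n$.

It remains to check the hypotheses of Lemma \ref{two}(i). Since $l\le n-1$, we have $\sigma+\tau\le u+v<1$. By (\ref{uv}), $(n-1)\sigma=lu<nv$. By (\ref{inner}), $\sigma+u\le(n+l-1)/(n+l)<1$. The other two conditions are symmetric to these. Thus (\ref{key}) is at most $C\|f_1\|_{1/(1-u)}\|g_1\|_{1/(1-v)}$, as required.
\end{proof}

At $p=p_\al$ the following substitute holds. Its proof uses the familiar device of slowly varying majorants, or frequency envelopes.

\begin{theorem}\label{end}
Let $2\le m<n$, $\al\in\A_{n,m}$, $\al>1$, and $1/q_\al=1/p_\al-\al/n$. Then $f\to\mu_\al*f$ is bounded from $L^{p_\al,1}$ to $L^{q_\al,\infty}$.
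\end{theorem}

\begin{proof}
Let $l=m-1$, $u_0=(n-\al)/(n+l)=1-1/p_\al$ and $v_0=lu_0/n=1/q_\al$. It is enough to show that
\[
\Lambda_\al^{n,m}(\one_E,\one_F)\le C|E|^{1-u_0}|F|^{1-v_0}
\]
for bounded sets $E,F\subset\Ma$ of positive measure.

For $i\in\mathbb Z$, let $B_i\subset\bbr^n$ be the set of first columns over which the section of $E$ has measure in $[2^i,2^{i+1})$. Let $E_i$ be the part of $E$ lying over $B_i$, and put $e_i=\sum_h2^{-|i-h|}|E_h|$. Then
\[
|B_i|\le2^{-i}e_i,\qquad\sum_ie_i=3|E|,\qquad\tfrac12\le e_{i+1}/e_i\le2.
\]
Define $F_j$ and $\tilde e_j$ from $F$ in the same way.

Since $\al>1$, the pair $(u_0,v_0)$ satisfies (\ref{inner}) with strict inequalities. So (\ref{key}) holds with $u=u_0+t$ and $v=v_0-t$ for small $|t|$. We apply it to $\one_{E_i}$ and $\one_{F_j}$. The resulting integral is estimated by Lemma \ref{two}(ii), with $(u,v)$ replaced by
\[
U=u_0-lt/n,\qquad V=v_0+lt/n.
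\]
The lemma applies because $(n-1)\sigma=lu=nV$, because $l<n-1$ gives $\sigma+\tau<U+V$, and because $\sigma+U<1$ for small $|t|$. We obtain
\begin{align*}
\Lambda_\al^{n,m}(\one_{E_i},\one_{F_j})&\le C\,2^{i(1-u)+j(1-v)}(2^{-i}e_i)^{1-U}(2^{-j}\tilde e_j)^{1-V}\\
&=C\,e_i^{1-u_0}\,\tilde e_j^{\,1-v_0}\,2^{(\phi_i-\psi_j)lt/n},
\end{align*}
where $\phi_i=\log_2e_i-i(n+l)/l$ and $\psi_j=\log_2\tilde e_j-j(n+l)/l$. Choosing the sign of $t$, we may replace the last factor by $2^{-\e|\phi_i-\psi_j|}$ with a fixed $\e>0$.

Since $(n+l)/l>2$, both sequences $\phi_i$ and $\psi_j$ decrease by at least $1$ at each step. The matrix $2^{-\e|\phi_i-\psi_j|}$ therefore has bounded row and column sums, and is bounded on $\ell^{1/(1-u_0)}$. As $1/u_0>1/(1-v_0)$, the sum over $i$ and $j$ is at most $C(\sum e_i)^{1-u_0}(\sum\tilde e_j)^{1-v_0}$.
\end{proof}

We can now prove the main result. For a function $\varphi(\eta,t)$, let $\tilde I^\beta\varphi$ be its Riesz potential in the variable $t\in(\eta^\perp)^m\simeq\frM_{n-k,m}$. The case $\beta=0$ below is the formula (\ref{fu}).

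\begin{theorem}\label{main}
Let $1\le k\le n-m$, $\beta\in\{0\}\cup\W_{n-k,m}$, $\al=k+\beta$, and
\begin{equation}\label{c}
c=2^{-km}\pi^{-km/2}\,\Gamma_m\Big(\frac{n-k}2\Big)\Big/\Gamma_m\Big(\frac n2\Big).
\end{equation}

{\rm (i)} If $f\in\cL_\al$, in particular if $f\in L^p$ with $1\le p<p_\al$ or $f\in L^{p_\al,1}$, then
\begin{equation}\label{gfu}
c\,(\tilde I^\beta\hat f)^\vee(x)=(I^\al f)(x)
\end{equation}
for almost all $x$, and both sides converge absolutely. For each $p\ge p_\al$ there is $f\in L^p$ for which both sides diverge everywhere.

{\rm (ii)} The estimate $\|(\tilde I^\beta\hat f)^\vee\|_q\le C\|f\|_p$ holds for all $f\in L^p$ if and only if $p$ and $q$ satisfy {\rm(\ref{range})}.

{\rm (iii)} If $m\ge2$ and $\al>1$, then $\|(\tilde I^\beta\hat f)^\vee\|_{L^{q_\al,\infty}}\le C\|f\|_{L^{p_\al,1}}$.
\end{theorem}

\begin{proof}
Note that $\al\in\W_{n,m}$. For $f\ge0$, the left-hand side of (\ref{gfu}) is a nonzero multiple of $\nu*f$, where
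\[
\int\phi\,d\nu=\int_{G_{n,k}}d\eta\int_{(\eta^\perp)^m}d\mu_\beta^{n-k,m}(t)\int_{\eta^m}\phi(t+y)\,dy.
\]
The measure $\nu$ satisfies (\ref{hom}) with $\al=k+\beta$ and integrates $e^{-\|y\|^2}$. By Lemma \ref{uniq}, $\nu=C\mu_\al$. Hence the two sides of (\ref{gfu}) converge absolutely at the same points and are proportional there.

To find the factor, take $f=e^{-\|x\|^2}$. Then $\hat f=\pi^{km/2}e^{-\|t\|^2}$, and (\ref{norm}) on $\frM_{n-k,m}$ gives
\[
(\tilde I^\beta\hat f)^\vee(0)=\pi^{km/2}\,2^{-\beta m}\,\frac{\Gamma_m((n-\al)/2)}{\Gamma_m((n-k)/2)}.
\]
Multiplied by $c$, this equals $(I^\al f)(0)$. All assertions now follow from Theorems \ref{exist}, \ref{HLS} and \ref{end}.
\end{proof}

\begin{remark}
We do not decide whether Theorem \ref{end} remains true for $\al=1$ or $m=n$. For $\al=1$, the pair $(p_1,q_1)$ lies on the scaling line covered by Gressman's testing conditions \cite{Gr}, which suggests another approach to that case.
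\end{remark}

\section{Pointwise inversion of the Radon transform}

Let $1\le k\le n-m$ and $(\F f)(y)=\int e^{i\tr(y'x)}f(x)\,dx$. In this range $|y|_m^{-k}$ is locally integrable, and by \cite[Lemma 3.1]{OR1}, \cite{Ru1},
\begin{equation}\label{mult}
I^k\phi=\F^{-1}\big[\,|y|_m^{-k}\F\phi\,\big]
\end{equation}
for every Schwartz function $\phi$. We follow the usual convolution--backprojection scheme, with the kernels
\[
w=\F^{-1}\big[\,|y|_m^ke^{-\|y\|^2}\big],\qquad
W=\F^{-1}\big[e^{-\|y\|^2}\big]=(4\pi)^{-nm/2}e^{-\|x\|^2/4}.
\]
The essential point is that the decay of $w$ matches the weight on the left-hand side of (\ref{weq}).

\begin{lemma}\label{ker}
We have $|w(x)|\le C\br x^{-n-k}$ and $I^kw=W$.
\end{lemma}

\begin{proof}
For even $k$, $w$ is a Schwartz function and both claims are clear. Let $k=2j-1$. If $y$ has rank $m$, then computing the volume of the ellipsoid $\{\omega\in\bbr^m:|y\omega|\le1\}$ in two ways gives
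\[
|y|_m^{-1}=\int_{S^{m-1}}|y\omega|^{-m}d\omega.
\]
Hence
\[
w(x)=\int_{O(m)}w_1(x\gamma)\,d\gamma,\qquad
w_1=\F^{-1}\big[\det(y'y)^j\,|y_1|^{-m}e^{-\|y\|^2}\big],
\]
where $y_1$ is the first column of $y$.

The polynomial $\det(y'y)^j$ is homogeneous of degree $2j$ in $y_1$. So $\F w_1$ is a finite sum of products of $h(y_1)e^{-|y_1|^2}$ with a Schwartz function of the other columns. Here $h$ is smooth away from $0$ and homogeneous of degree $d=k+1-m>-n$. For $i\ge0$, the dyadic piece $|y_1|\approx2^{-i}$ of $he^{-|y_1|^2}$ has inverse Fourier transform $O\big(2^{-i(n+d)}(1+2^{-i}|x_1|)^{-N}\big)$ for every $N$. Summing over $i$, we get
\[
|w_1(x\gamma)|\le C_N(1+|x\omega|)^{-n-d}(1+\|xP\|)^{-N},
\]
where $\omega$ is the first column of $\gamma$ and $P=I_m-\omega\omega'$.

Let $s_1\ge s_2$ be the two largest singular values of $x$, with $s_2=0$ if $m=1$. Let $e$ be a unit eigenvector of $x'x$ for the eigenvalue $s_1^2$. Then
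\[
1+s_1\le(1+|x\omega|)(1+\|xP\|),\qquad\|xP\|\ge s_2,\qquad\|xP\|\ge s_1|Pe|.
\]
For $N$ large it follows that
\[
|w_1(x\gamma)|\le C(1+s_1)^{-n-d}(1+s_2)^{-(m-1)(n+k)}(1+s_1|Pe|)^{-m}.
\]
Since $|Pe|$ is the sine of the angle between $\omega$ and $e$, the mean of the last factor over $\omega\in S^{m-1}$ is at most $C(1+s_1)^{1-m}$. Now $n+d+m-1=n+k$ and $\br x\le(1+s_1)(1+s_2)^{m-1}$. This proves the estimate.

For the identity, apply (\ref{mult}) to the Schwartz functions $\phi_\delta=we^{-\delta\|x\|^2}$ and let $\delta\to0$. The left-hand side tends to $I^kw$ by dominated convergence, in view of Lemma \ref{ident}. The function $\F\phi_\delta$ is the convolution of $\F w$ with a Gaussian approximate identity. It converges pointwise to $\F w$ and is bounded by $Ce^{-\|y\|^2/4}$ for small $\delta$. Hence the right-hand side tends to $W$.
\end{proof}

\begin{theorem}\label{inv}
Let $1\le k\le n-m$, $f\in\cL_k$ and $g=\hat f$, and let $c$ be the constant {\rm(\ref{c})}. At every Lebesgue point $x$ of $f$,
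\begin{equation}\label{invf}
f(x)=\lim_{\e\to0}\frac c{\e^{(n+k)m}}\int_{\Ma}w\Big(\frac{x-y}\e\Big)\check g(y)\,dy.
\end{equation}
The integral converges absolutely for all $x$ and all $\e>0$. If $f\in L^p$ with $1\le p<p_k$, the limit also exists in the $L^p$-norm.
\end{theorem}

\begin{proof}
Put $w_\e=\e^{-(n+k)m}w(\cdot/\e)$ and $W_\e=\e^{-nm}W(\cdot/\e)$. By Lemmas \ref{ker} and \ref{wt}(i), $|w_\e(x-y)|\le C_{x,\e}\br y^{-n-k}$. So (\ref{weq}) shows that $|w_\e|*\mu_k*|f|$ is finite at every point. By Theorem \ref{main}, Fubini's theorem, Lemma \ref{ker} and homogeneity,
\[
c\,w_\e*\check g=w_\e*I^kf=(I^kw_\e)*f=W_\e*f.
\]
The right-hand side is the Gauss--Weierstrass integral of $f$. Since $\int|f(y)|(1+\|y\|)^{-nm}dy<\infty$, the part of $f$ outside a ball about $x$ contributes $o(1)$ at $x$. The remaining part is integrable, and its Gauss--Weierstrass integral tends to $f(x)$ at a Lebesgue point \cite[Chapter I]{SW}. Convergence in $L^p$ is the standard property of an approximate identity.
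\end{proof}

\begin{remark}
The space $\cL_k$ contains both classes of functions considered in \cite{OR1}. In particular, if $f$ is continuous and $f(x)=O(\br x^{-\lambda})$ with $\lambda>k+m-1$, then (\ref{invf}) holds at every point.
\end{remark}

\end{document}
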